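\documentclass[11pt]{article}
\usepackage{a4wide,amsmath,amssymb}

\newenvironment{proof}{\par\smallskip\noindent{\bf Proof.}}{\hspace*{\fill}$\blacksquare$\par\medskip}
\newenvironment{proofof}[1]{\par\smallskip\noindent{\bf Proof of #1.}}{\hspace*{\fill}$\blacksquare$\par\medskip}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\renewcommand{\labelenumi}{(\roman{enumi})}
\newcommand{\Rcal}{\mathcal R}
\newcommand{\Kcal}{\mathcal K}
\newcommand{\eR}{\mathbb R}
\newcommand{\Haa}{\mathbb H}
\newcommand{\eps}{\varepsilon}
\newcommand{\norm}[1]{\|#1\|}
\DeclareMathOperator{\vol}{vol}
\DeclareMathOperator{\diam}{diam}
\DeclareMathOperator{\inr}{inr}

\begin{document}

\title{The contractibility threshold of random Vietoris--Rips complexes}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We prove the conjecture of M\"uller and Stehl\'ik that the Vietoris--Rips complex on $n$ random points of a smooth convex body in $\eR^d$ has a sharp threshold $r=c\,(\ln n/n)^{1/d}$ for contractibility. The constant $c$ is determined by the least volume of a body of constant width and by a half-space analogue of this quantity. The same threshold governs collapsibility, and the recovery of the homotopy type of a manifold. For arbitrary convex bodies the threshold is still sharp, but when $d\ge3$ the constant $c$ need not exist. In the plane we also find the limiting probability of contractibility inside the critical window.
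\end{abstract}

\section{Introduction}

A Vietoris--Rips complex built on a sample from a space is meant to recover the topology of that space. A basic question about random geometric complexes is how large the scale must be for this to happen; see~\cite{BK} for a survey.

Throughout, $d\ge2$ and $X_1,X_2,\dots$ are independent random points of a $d$-dimensional space $K$. Their common distribution $\nu$ has a density $f$ with $\inf_Kf>0$. The simplices of $\Rcal(n,r)$ are the subsets of $\{X_1,\dots,X_n\}$ of diameter at most $r$. We write a.a.s.\ for ``with probability tending to one'', and
$$\tau_n:=(\ln n/n)^{1/d}.$$

Answering a question of Kahle~\cite{Kahle11}, M\"uller and Stehl\'ik~\cite{MS} proved that for a convex body $K$ the complex is a.a.s.\ contractible once $r$ is a large enough multiple of $\tau_n$. They conjectured that, for smooth $K$ and uniform $\nu$, the transition takes place sharply at some multiple $c\tau_n$. We prove this and identify $c$.

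Let $v_d$ be the least volume of a body of constant width $1$ in $\eR^d$. These bodies are the inclusion-maximal subsets of $\eR^d$ of diameter $1$. Let $v_d^+$ be the infimum of the volumes of the inclusion-maximal subsets of diameter $1$ of a closed half-space. For continuous $f$ we put
\begin{equation}\label{eq:c}
c=c(K,\nu):=\max\left\{\frac{1}{v_d\min_Kf},\ \frac{d-1}{d\,v_d^+\min_{\partial K}f}\right\}^{1/d}.
\end{equation}

\begin{theorem}\label{thm:main}
Let $K\subseteq\eR^d$ be a convex body with $C^1$ boundary, let $f$ be continuous and fix $\eps>0$. If $r_n\ge(c+\eps)\tau_n$ then $\Rcal(n,r_n)$ is a.a.s.\ collapsible, and hence contractible. If $r_n\le(c-\eps)\tau_n$ then a.a.s.\ it has nonzero reduced homology. For $d\in\{2,3\}$ we have $c=(v_d\min_Kf)^{-1/d}$.
\end{theorem}

The Blaschke--Lebesgue theorem says that $v_2=(\pi-\sqrt3)/2$, the area of the Reuleaux triangle. To our knowledge $v_d$ is unknown for $d\ge3$. The conjectured value of $v_3$ is about $0.41986$, and a recent preprint~\cite{Jiang} gives the lower bound $0.41275$.

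The same constant applies to manifolds, with the second term of~\eqref{eq:c} omitted if $\partial K=\emptyset$. This sharpens the second theorem of~\cite{MS}.

\begin{theorem}\label{thm:manifold}
Let $K$ be a compact smooth $d$-dimensional submanifold of some $\eR^N$, possibly with boundary, with the Euclidean distance; or a closed Riemannian $d$-manifold with the geodesic distance. Let $f$ be continuous. There is a $c_2>0$ such that, for every $\eps>0$, a.a.s.\ $\Rcal(n,r_n)\simeq K$ if $(c+\eps)\tau_n\le r_n\le c_2$, and a.a.s.\ $\Rcal(n,r_n)\not\simeq K$ if $r_n\le(c-\eps)\tau_n$.
\end{theorem}

M\"uller and Stehl\'ik expected their conjecture to hold without smoothness, and for more general measures. It turns out that sharpness always survives, but the constant may not.

\begin{theorem}\label{thm:general}
Let $K\subseteq\eR^d$ be any convex body, and $f$ any density with $\inf_Kf>0$.
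\begin{enumerate}
\item There is a sequence $r_n^*=\Theta(\tau_n)$ such that, for every $\eps>0$, the complex $\Rcal(n,r_n)$ is a.a.s.\ collapsible if $r_n\ge(1+\eps)r_n^*$, and a.a.s.\ has nonzero reduced homology if $r_n\le(1-\eps)r_n^*$.
\item If $d=2$ and $f$ is continuous then $r_n^*/\tau_n\to(v_2\min_Kf)^{-1/2}$.
\item For each $d\ge3$ there is a $K$ for which, with $\nu$ uniform, $r_n^*/\tau_n$ does not converge.
\end{enumerate}
\end{theorem}

In the plane we can resolve the critical window. A \emph{maximal triangle} is an inclusion-maximal simplex with three vertices.

\begin{theorem}\label{thm:window}
Let $\nu$ be uniform on a convex body $K\subseteq\eR^2$ of area one, and suppose that $v_2nr_n^2-\ln n+\ln\ln n\to t\in\eR$. Then, a.a.s., $\Rcal(n,r_n)$ is contractible if and only if it has no maximal triangle, and
$$\mathbb P\big(\Rcal(n,r_n)\text{ is contractible}\big)\to\exp\big(-2\pi(\pi-\sqrt3)e^{-t}\big).$$
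\end{theorem}

\paragraph{Related work.} For \v Cech complexes on the torus, sharp thresholds for homology were found by Bobrowski and Weinberger~\cite{BW} and Bobrowski~\cite{Bob}. The Vietoris--Rips case is listed as open in~\cite{Bob,BK}. Iyer and Yogeshwaran~\cite{IY} studied the disappearance of isolated faces of a fixed dimension in both models.

Attali, Lieutier and Salinas~\cite{ALS19} proved that the Vietoris--Rips complex of a sufficiently dense sample of a convex set is collapsible. With a covering estimate this gives collapsibility at a large multiple of $\tau_n$, which already rules out the second conjecture of~\cite{MS}, on non-collapsibility. Our Lemma~\ref{lem:key} owes to~\cite{ALS19}, and to Bauer and Edelsbrunner~\cite{BE}, the idea of ordering simplices by a convex minimisation problem. Viewing a Vietoris--Rips complex as a nerve in a larger space is in the spirit of Lim, M\'emoli and Okutan~\cite{LMO}. Detecting homology by a cross-polytope with a maximal face goes back at least to Kahle~\cite{Kah09}. The new point is that maximal sets of given diameter make the upper and lower bounds meet.

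\section{Notation and preliminaries}

Balls $B(x,r)$ are closed, $\pi_d$ is the volume of the unit ball, $\inr$ is the inradius and $\Haa:=\{x\in\eR^d:x_d\ge0\}$. We write $\Kcal(G)$ for the clique complex of a graph $G$, and $\Rcal(Y,r)$ for the Vietoris--Rips complex of a finite set $Y$. A graph on a finite subset of $\eR^d$ is an \emph{$(s,R)$-graph} if all pairs at distance at most $s$ are adjacent, and no pair at distance more than $R$ is.

Homology has coefficients in $\mathbb Z/2$. A complex is \emph{collapsible} if it can be reduced to one vertex by repeatedly deleting two simplices $\sigma\subsetneq\sigma'$ such that $\sigma'$ is the only simplex properly containing $\sigma$. Deleting a vertex whose link is contractible preserves the homotopy type.

Let $C\subseteq\eR^d$ be closed and convex with nonempty interior, and put $\Gamma_r(T):=\bigcap_{x\in T}B(x,r)$. A set $S\subseteq C$ is \emph{$r$-complete in $C$} if it is maximal among the subsets of $C$ of diameter at most $r$. Equivalently, $S=C\cap\Gamma_r(S)$. Such sets are compact and convex, and every subset of $C$ of diameter at most $r$ lies in one. The $r$-complete sets in $\eR^d$ are the bodies of constant width $r$ (see~\cite{MMO}). If $S$ is $r$-complete in $C$ and misses $\partial C$, then the convex set $\Gamma_r(S)$ equals $S$, so $S$ has constant width.

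By Jung's theorem, a set of diameter at most $R$ lies in a ball of radius $3R/4$ centred in its closed convex hull. We also use Chakerian's bound $v_3>0.36$ from~\cite{Cha}, and the following three results.

\begin{theorem}[\cite{Lat}; \cite{ALS13} for sets of positive reach]\label{thm:recon}
Let $K$ be as in Theorem~\ref{thm:manifold}. For every small enough $r>0$ there is an $\eta>0$ such that $\Rcal(Y,r)\simeq K$ for all finite $\eta$-dense $Y\subseteq K$ with no two points at distance exactly $r$.
\end{theorem}

\begin{theorem}[B\"or\"oczky and Sagmeister~\cite{BS}]\label{thm:stab}
For $s\ge0$, a planar body of constant width $1$ and area at most $v_2+s$ is within Hausdorff distance $O(s)$ of a Reuleaux triangle of width $1$.
\end{theorem}

\begin{theorem}[Nerve theorem for inclusions, see~\cite{CO}]\label{thm:nerve}
Let $E\subseteq E'$ be metric spaces with finite open covers $(U_i)$ and $(U_i')$, where $U_i\subseteq U_i'$ and in each cover all nonempty intersections are contractible. If the inclusion $E\to E'$ is a homotopy equivalence then so is the inclusion of the nerves.
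\end{theorem}

\section{Proofs}

\subsection{The proof of Theorem~\ref{thm:main}}

The upper bounds all rest on one deterministic lemma.

\begin{lemma}\label{lem:key}
Let $C\subseteq\eR^d$ be compact and convex, let $0<s\le R$, and let $G$ be an $(s,R)$-graph on a finite set $Z\subseteq C$. Suppose that every subset of $C$ of diameter at most $R$ lies in $B(z,s)$ for some $z\in Z$. Then $\Kcal(G)$ is collapsible.
\end{lemma}

\begin{proof}
Choose $\eta>0$ such that nonadjacent vertices are at distance at least $s+\eta$. Let $P$ be the set of $w\in\eR^Z$ for which there are points $p_z\in C$, $z\in Z$, with
$$\norm{p_z-p_{z'}}\le R\ \text{ for all }z,z',\qquad w_z\ge\norm{z-p_z}\ \text{ for all }z,$$
and such that $w_z+w_{z'}\ge\eta$ whenever $z\ne z'$ are nonadjacent. The set $P$ is closed and convex. For $\sigma\subseteq Z$ put
$$P_\sigma:=\{w\in P:w_z\le\eta/3\text{ for all }z\in\sigma\}.$$
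If $P_\sigma\neq\emptyset$ then $\sigma$ is a clique. Conversely, for a nonempty clique $\sigma$ we get a point of $P_\sigma$ by taking $p_z=z$ and $w_z=0$ on $\sigma$, and $p_z\in\sigma$ and $w_z$ large elsewhere. For every clique $\sigma$, including $\emptyset$, let $w(\sigma)$ be the unique point of $P_\sigma$ of least Euclidean norm.

We claim that $w=w(\sigma)$ has a zero coordinate. Take points $p_z$ as above, and $z_0\in Z$ such that they all lie in $B(z_0,s)$. Each non-neighbour $z$ of $z_0$ has $w_z\ge\norm{z-z_0}-s\ge\eta$. So all constraints remain valid if we replace $p_{z_0}$ by $z_0$ and $w_{z_0}$ by $0$. By minimality, $w_{z_0}=0$.

Order $Z$, and let $z$ be the first vertex with $w_z=0$. Since $w\in P_{\sigma\cup\{z\}}\subseteq P_\sigma$, the set $\sigma\cup\{z\}$ is a clique and $w(\sigma\cup\{z\})=w$. The constraint $w_z\le\eta/3$ is slack, so $w$ is also a local minimum of the norm on $P_{\sigma\setminus\{z\}}$. By convexity $w(\sigma\setminus\{z\})=w$. Thus the cliques are partitioned into pairs $(\sigma,\sigma\cup\{z\})$ with $z\notin\sigma$, where $z$ depends only on the common value of $w$.

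Delete the pairs by decreasing $\norm{w(\sigma)}$, breaking ties by decreasing $|\sigma|$. Consider a pair $(\sigma,\sigma\cup\{z\})$ and a third clique $\sigma'\supseteq\sigma$. Either $\norm{w(\sigma')}>\norm{w(\sigma)}$, or $w(\sigma')=w(\sigma)$ and the pair containing $\sigma'$ has smaller member $\sigma'\setminus\{z\}\supsetneq\sigma$. In both cases $\sigma'$ is deleted before $\sigma$. So each deletion is a collapse. The last pair consists of $\emptyset$ and a vertex, and we stop before it.
\end{proof}

\begin{lemma}\label{lem:complete}
Let $C$ be closed and convex with nonempty interior, and let $S$ be $R$-complete in $C$.
\begin{enumerate}
\item $S\supseteq C\cap B(p,R/4)$ for some $p\in S$. Hence $S$ contains a ball of radius $\beta R$, where $\beta=1/8$ if $C$ is $\Haa$ or $\eR^d$, and $\beta=\inr(C)/(4\diam C)$ if $R\le\diam C<\infty$.
\item If $z\in C\setminus S$ then there are $a,b\in S$ with $\norm{a-b}=R$ and $\norm{z-a}>R$.
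\item If $\emptyset\neq T\subseteq C$ has diameter at most $R$ and $0<\theta\le1$, then some $\theta R$-complete set in $C$ is contained in $\Gamma_{(3+\theta)R/4}(T)$. In particular $S$ contains a $\theta R$-complete set.
\end{enumerate}
\end{lemma}

\begin{proof}
For (i), Jung's theorem gives $p\in S$ with $S\subseteq B(p,3R/4)$, so $B(p,R/4)\subseteq\Gamma_R(S)$. If $C$ is bounded, shrink its inscribed ball towards $p$ by the factor $R/(4\diam C)$.

For (ii), let $q$ be an interior point of $S$. The segment from $q$ to $z$ leaves $S$ at a point $b$ interior to $C$. So $b\in\partial\Gamma_R(S)$, and $\norm{a-b}=R$ for some $a\in S$. As $\norm{q-a}<R$, convexity gives $\norm{z-a}>R$.

For (iii), take $p\in C$ with $T\subseteq B(p,3R/4)$ and extend $p+\theta(T-p)$ to a $\theta R$-complete set. Its points are within $\theta R+(1-\theta)3R/4$ of every point of $T$.
\end{proof}

Part (iii) and Lemma~\ref{lem:key} with $s=R$ give the following.

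\begin{corollary}\label{cor:hit}
If a finite subset $Z$ of a convex body $K$ meets every $r$-complete set in $K$, then $\Rcal(Z,R)$ is collapsible for all $R\ge r$.
\end{corollary}

The next lemma is an approximate converse: a few well-placed points in an otherwise empty complete set create homology.

\begin{lemma}\label{lem:cross}
For all $\beta,\eps\in(0,1/2)$ there is a $\delta>0$ with the following property. Let $S\ne C$ be $R$-complete in $C$ and contain a ball of radius $\beta R$, and let $\eps R\le r\le(1-\eps)R$. Then $S$ contains disjoint balls $B_0,B_1,\dots,B_{2k}$ of radius $\delta R$, with $k\ge2$, such that the following holds. Let $G$ be an $(r-\delta R,r+\delta R)$-graph on a finite subset of $C$ that has exactly one point in each of $B_1,\dots,B_{2k}$ and no other point in $S\setminus B_0$. Then these $2k$ points span the boundary of a cross-polytope in $\Kcal(G)$, one of whose facets is a maximal simplex of $\Kcal(G)$.
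\end{lemma}

\begin{proof}
We may assume $R=1$ and $B(0,\beta)\subseteq S$, so that $S\subseteq B(0,1-\beta)$. Put
$$\mu:=\eps\beta/10,\qquad\eta:=\mu^3/100,\qquad\delta:=\eps\eta^2/4.$$
Call $(a,b)\in S^2$ a diameter if $\norm{a-b}=1$; one exists by Lemma~\ref{lem:complete}(ii). Choose a maximal collection of diameters $(a_j,b_j)$ whose directions $u_j:=a_j-b_j$ satisfy $\norm{u_i\pm u_j}\ge\mu$ for $i\ne j$.

For any diameter $(a,b)$, the point $a$ is within $\mu$ of some $a_j$ or $b_j$. Indeed, with $u:=a-b$ we may assume $\norm{u-u_j}<\mu$, after swapping $a_j$ and $b_j$ if necessary. Let $e:=(a+b-a_j-b_j)/2$. The vectors $e\pm(u+u_j)/2$ are $a-b_j$ and $b-a_j$, which have norm at most $1$. Hence $\norm e^2\le1-\norm{u+u_j}^2/4=\norm{u-u_j}^2/4$, and $\norm{a-a_j}=\norm{e+(u-u_j)/2}<\mu$.

Define
$$a_j':=r\big((1-\mu)a_j+\mu u_j/2\big),\qquad b_j':=r\big((1-\mu)b_j-\mu u_j/2\big).$$
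For $i\ne j$ we have $\norm{u_i\pm u_j}\le\sqrt{4-\mu^2}$, so $a_i',b_i'$ are within $r(1-\mu^3/8)$ of $a_j',b_j'$. Take unit vectors $w_j\perp u_j$, and consider the rectangles with corners
$$\tfrac12(a_j'+b_j')\pm\tfrac r2(1-\eta^2)u_j\pm r\eta w_j.$$
Each corner is within $2r\eta$ of $a_j'$ or $b_j'$, and within $2\mu$ of $ra_j$ or $rb_j$. The diagonals have length $r(1+\eta^2)\ge r+4\delta$. Any other two corners, of the same or of different rectangles, are at distance at most $r(1-\eta^2)\le r-4\delta$. By the triangle inequality, any two corners are then at least $8\delta$ apart. Let $B_1,\dots,B_{2k}$ be the balls of radius $\delta$ around the corners. One point from each spans the boundary of a cross-polytope, with antipodal pairs given by the diagonals.

Let $F$ be the set of corners with the sign $+r\eta w_j$; it contains one end of each diagonal. The set $A:=C\cap\Gamma_{r+\mu}(F)$ contains $B_1,\dots,B_{2k}$ and every common neighbour of the facet corresponding to $F$. If $z\in A$ and $(a,b)$ is any diameter, then some point of $F$ is within $3\mu$ of $ra$, so
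$$\norm{z-a}\le r+4\mu+(1-r)(1-\beta)\le1-6\mu.$$
By Lemma~\ref{lem:complete}(ii), $A\subseteq S$. Fix a diameter $(a,b)$. The ball $B_0:=B((1-\mu)b,\delta)$ lies in $S\cap B(b,\mu)$, so it misses $A$. A common neighbour of the facet would therefore be another vertex of the cross-polytope, which is impossible.
\end{proof}

In the next lemma $K$ is a convex body, or a manifold as in Theorem~\ref{thm:manifold}. A \emph{trap} for $(n,r)$ is a Borel set $A\subseteq K$, together with disjoint subsets $B_1,\dots,B_m$ of measure at least $1/n$, with the following property. Whenever a finite set $Y\subseteq K$ has exactly one point in each $B_i$ and no other point in $A$, some cycle of $\Rcal(Y,r)$ with vertices in $A$ contains a maximal simplex of $\Rcal(Y,r)$. An isolated vertex counts as such a cycle.

\begin{lemma}\label{lem:trap}
Suppose that for some $\kappa>0$ and all large $n$ there are disjoint traps $A_j$ for $(n,r_n)$ with $\sum_je^{-n\nu(A_j)}\ge n^\kappa$. Then a.a.s.\ the Betti numbers of $\Rcal(n,r_n)$ sum to at least $n^\kappa/2$. There is a $c_0>0$ such that traps of this kind exist, with $\kappa=1/2$, whenever $r_n\le c_0\tau_n$.
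\end{lemma}

\begin{proof}
First use a Poisson process of intensity $n\nu$. The required configuration appears in $A_j$ with probability $e^{-n\nu(A_j)}\prod_in\nu(B_i)\ge e^{-n\nu(A_j)}$, independently for different $j$. By Chernoff's bound it appears at least $n^\kappa/2$ times, except with probability $e^{-n^\kappa/8}$. Conditioning on having $n$ points multiplies this probability by $O(\sqrt n)$. The resulting cycles are independent in homology, as they are disjoint and no boundary contains a maximal simplex.

For some $b>0$ and all small $r$ there are at least $br^{-d}$ disjoint balls $B(x,2r)$ in $K$. At least half of them have measure at most $2r^d/b$. Take $r=c_0\tau_n$ with $c_0^d=b/8$. These balls, with $m=1$ and $B_1=B(x,r/2)$, are traps at every scale up to $r$, and the sum is at least $n^{3/4-o(1)}$.
\end{proof}

For the next two lemmas $K$ and $f$ are as in Theorem~\ref{thm:main} or~\ref{thm:manifold}. For $\lambda>1$, a \emph{$\lambda$-chart at $x\in K$} is a homeomorphism $\varphi$ from an open neighbourhood $U$ of $x$ onto a bounded, relatively open subset of $\Haa$ such that:
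\begin{itemize}
\item $\varphi$ and $\varphi^{-1}$ are $\lambda$-Lipschitz;
\item the image of $\nu|_U$ has density between $f(x)/\lambda$ and $\lambda f(x)$;
\item $\varphi(x)\in\partial\Haa$ if $x\in\partial K$, and $\varphi(U)$ misses $\partial\Haa$ otherwise.
\end{itemize}
To obtain one, take a chart whose differential at $x$ is an isometry and shrink its domain.

We will approximate convex sets by a grid. Suppose a convex set $S$ of diameter at most $s$ contains $B(q,\beta s)$. Let $Q(S)$ be the union of those cubes of a grid, of cube diameter $\gamma s<\beta s$, that lie in $S$. Then $Q(S)\supseteq q+(1-\gamma/\beta)(S-q)$, so
\begin{equation}\label{eq:grid}
\vol Q(S)\ge(1-\gamma/\beta)^d\vol S.
\end{equation}
For fixed $\gamma$, the sets $S$ meeting a given ball of radius $s$ yield only $O(1)$ different sets $Q(S)$.

\begin{lemma}\label{lem:upper}
There is a $c_2>0$ such that for each $\eps>0$, a.a.s., the following holds for all $y\in K$ and $r\in[(c+\eps)\tau_n,c_2]$. For some $\lambda>1$ there is a $\lambda$-chart $\varphi:U\to\Haa$ with $B(y,r)\subseteq U$ such that every $T\subseteq\Haa$ with $\varphi(y)\in T$ and $\diam T\le\lambda r$ lies in $B(\varphi(X_i),r/\lambda)$ for some $X_i\in U$, $i\le n$.
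\end{lemma}

\begin{proof}
Fix $1<\lambda\le1.1$ and put $\theta:=4\lambda^{-2}-3>0$. By compactness there are finitely many $\lambda$-charts and a $\varrho>0$ such that for each $y\in K$ one of them has $B(y,\varrho)\subseteq U$ and $\Haa\cap B(\varphi(y),\varrho)\subseteq\varphi(U)$.

Put $s:=\lambda^{2/d}c\tau_n$, and choose $\gamma$ with $1+\kappa:=(1-8\gamma)^d\lambda>1$. In each chart consider the sets $S\subseteq\varphi(U)$ that are $s$-complete in $\Haa$. Those missing $\partial\Haa$ have volume at least $v_ds^d$. By~\eqref{eq:c} and~\eqref{eq:grid} they yield $O(s^{-d})$ sets $Q(S)$, each missed by the sample with probability at most $n^{-1-\kappa}$. Those meeting $\partial\Haa$ have volume at least $v_d^+s^d$. They yield $O(s^{1-d})$ sets, each missed with probability at most $n^{-(1+\kappa)(d-1)/d}$. So a.a.s.\ every such $S$ contains a point $\varphi(X_i)$.

Now let $s/(\theta\lambda)\le r\le\varrho$, and let $T$ be as in the statement. Since $(3+\theta)\lambda r/4=r/\lambda$, Lemma~\ref{lem:complete}(iii) gives an $s$-complete set in $\Haa$ contained in $\Gamma_{r/\lambda}(T)$. It lies in $\varphi(U)$, so it contains some $\varphi(X_i)$, as required.

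Apply this twice: once with $\lambda=1.1$, taking $c_2$ to be the resulting $\varrho$, and once with $\lambda$ so close to $1$ that $s/(\theta\lambda)\le(c+\eps)\tau_n$. For large $n$ the two ranges of $r$ overlap.
\end{proof}

\begin{lemma}\label{lem:lower}
If $r_n\le(c-\eps)\tau_n$ then the sum of the Betti numbers of $\Rcal(n,r_n)$ tends to infinity in probability.
\end{lemma}

\begin{proof}
By Lemma~\ref{lem:trap} it suffices to find traps when $r=r_n\ge c_0\tau_n$. Put $R:=(c-\eps/2)\tau_n$. Then $r/R$ is bounded away from $0$ and $1$, so Lemma~\ref{lem:cross} applies in $\Haa$ with a fixed $\delta$. Choose $1<\lambda\le1+\delta$ with $\lambda^2(1-\eps/2c)^d<1$.

If the first term attains the maximum in~\eqref{eq:c}, let $j=d$, $v=v_d$, and let $x$ minimise $f$ on $K$. Otherwise let $j=d-1$, $v=v_d^+$, and let $x$ minimise $f$ on $\partial K$. In both cases $c^dvf(x)=j/d$. Take a $\lambda$-chart at $x$. A fixed compact subset of $\varphi(U)$ contains $\Omega(R^{-j})$ disjoint sets $S$ that are $R$-complete in $\Haa$ and have volume at most $\lambda vR^d$. Indeed, we can use translates of one such set, parallel to $\partial\Haa$ if $j=d-1$.

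For large $n$, all points of $K$ within $r$ of $\varphi^{-1}(S)$ lie in $U$. In the chart, the $1$-skeleton is an $(r-\delta R,r+\delta R)$-graph, and balls of radius $\delta R$ have measure $\Omega(\ln n/n)$. So by Lemma~\ref{lem:cross} each $\varphi^{-1}(S)$ is a trap, after removal of $\varphi^{-1}(B_0)$. There are $n^{j/d-o(1)}$ of these traps, and each satisfies $n\nu(A)\le\lambda^2(1-\eps/2c)^d(j/d)\ln n$. Lemma~\ref{lem:trap} applies.
\end{proof}

\begin{lemma}\label{lem:cap}
For $d\in\{2,3\}$ we have $v_d^+\ge v_d-0.1>(1-1/d)v_d$.
\end{lemma}

\begin{proof}
Let $S$ be $1$-complete in $\Haa$ and extend it to a body $W$ of constant width $1$. By maximality $W\cap\Haa=S$. Let $y$ be a highest point of $W$, at height $h>0$.

The unit vectors $u=y-a$, with $a\in S$ and $\norm{y-a}=1$, have pairwise inner products at least $1/2$ and satisfy $u_d\le h$. The vertical unit vector $e_d$ lies in their convex cone, since otherwise we could move $y$ upwards inside $\Haa\cap\Gamma_1(S)=S$. By Carath\'eodory's theorem, $e_d$ is a combination of $d$ of them with coefficients $\alpha_i\ge0$. With $\alpha:=\sum\alpha_i$ this gives
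$$1\le h\alpha,\qquad1=\norm{e_d}^2\ge\tfrac12\alpha^2+\tfrac12\sum\alpha_i^2\ge\tfrac{d+1}{2d}\alpha^2.$$
So $W\setminus S$ lies in a cap of $B(y,1)$ of height $\ell=1-\sqrt{(d+1)/2d}$. Its volume is $\pi/6-\sqrt3/4<0.1$ if $d=2$, and $\pi\ell^2(1-\ell/3)<0.1$ if $d=3$. Finally $v_2>0.2$ and $v_3>0.3$.
\end{proof}

\begin{proofof}{Theorem~\ref{thm:main}}
Let $r=(c+\eps)\tau_n$ and suppose the event of Lemma~\ref{lem:upper} holds. Given an $r$-complete set $S$ in $K$, apply the lemma to any $y\in S$ and $T=\varphi(S)$. We get $X_i\in K\cap\Gamma_r(S)=S$. So Corollary~\ref{cor:hit} gives collapsibility at all scales from $r$ on. The other two assertions follow from Lemmas~\ref{lem:lower} and~\ref{lem:cap}.
\end{proofof}

\subsection{The proof of Theorem~\ref{thm:manifold}}

The negative statement follows from Lemma~\ref{lem:lower}. For the positive one, let $r=r_n$ and suppose the event of Lemma~\ref{lem:upper} holds. Almost surely the sequence $X_1,X_2,\dots$ is dense in $K$ and, if $c_2$ is small, has no two points at distance exactly $r$. After decreasing $c_2$, Theorem~\ref{thm:recon} gives $\Rcal(m,r)\simeq K$ for all large $m$. It therefore suffices to show that the link of $y:=X_m$ in $\Rcal(m,r)$ is contractible for every $m>n$.

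Take the chart given by Lemma~\ref{lem:upper}. It identifies the link with the clique complex of an $(r/\lambda,\lambda r)$-graph on a subset of $C:=\Haa\cap B(\varphi(y),\lambda r)$. If $T\subseteq C$ has diameter at most $\lambda r$, then so does $T\cup\{\varphi(y)\}$. Hence $T\cup\{\varphi(y)\}\subseteq B(\varphi(X_i),r/\lambda)$ for some $i\le n$, and this $X_i$ is a vertex of the link. By Lemma~\ref{lem:key} the link is collapsible.\hfill$\blacksquare$

\subsection{The proof of Theorem~\ref{thm:general}}

We define
$$M_n(r):=\sup_{\mathcal F}\sum_{S\in\mathcal F}e^{-n\nu(S)},\qquad r_n^*:=\sup\{r:M_n(r)\ge1\},$$
where $\mathcal F$ ranges over families of pairwise disjoint $r$-complete sets in $K$. For $r\le\diam K$, Lemma~\ref{lem:complete}(i) gives $\nu(S)\ge\alpha r^d$ for a constant $\alpha>0$, so $M_n(r)\le e^{-\alpha nr^d}/(\alpha r^d)$. For larger $r$ we have $M_n(r)=e^{-n}$. Thus $r_n^*=O(\tau_n)$. Each ball in the proof of Lemma~\ref{lem:trap} contains a $c_0\tau_n$-complete set, so $r_n^*\ge c_0\tau_n$ for large $n$.

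\begin{proofof}{Theorem~\ref{thm:general}(i)}
Let $r:=(1+\eps)r_n^*$, $s:=(1+\eps/2)r_n^*$ and $\gamma:=(1-s/r)/4$, and let $\beta$ be as in Lemma~\ref{lem:complete}(i). Cut $K$ into cells by a grid of cubes of diameter $\beta\gamma r/4$. For an $r$-complete set $S$ let $Q$ be the union of the cells contained in $S$.

By Lemma~\ref{lem:complete}(iii) there is an $s$-complete set $S'\subseteq\Gamma_{r-\gamma r}(S)$. Every cell meeting $S'$ lies in $S$, so $S'\subseteq Q$. Take $a,b\in S$ with $\norm{a-b}=r$. Then $b$ is at distance at least $\gamma r$ from $S'$. By convexity $S\cap B(b,\gamma r/2)$ contains a ball of radius $\beta\gamma r/2$, and the concentric ball of half this radius lies in $Q\setminus S'$. Hence $n\nu(Q)\ge n\nu(S')+\kappa\ln n$ for a constant $\kappa>0$.

Each set $Q$ meets $O(1)$ others, so these sets split into $O(1)$ classes of pairwise disjoint sets. The probability that the sample misses one of them is thus at most $O(1)M_n(s)n^{-\kappa}=o(1)$. Corollary~\ref{cor:hit} gives the first assertion.

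For the second we may assume $c_0\tau_n\le r_n\le(1-\eps)r_n^*$. Choose $R\in[(1-\eps/2)r_n^*,r_n^*]$ with $M_n(R)\ge1$, and a family $\mathcal F$ whose sum is at least $1/2$. Lemma~\ref{lem:cross}, with a fixed $\delta$, turns each $S\in\mathcal F$ into a trap $S\setminus B_0$. Since $n\nu(B_0)=\Omega(\ln n)$, Lemma~\ref{lem:trap} applies.
\end{proofof}

\begin{lemma}\label{lem:planar}
For each convex body $K\subseteq\eR^2$ there is a $v'>v_2/2$ such that, as $r\to0$, the $r$-complete sets in $K$ of area less than $v'r^2$ are covered by $O(1)$ discs of radius $r$.
\end{lemma}

\begin{proof}
By Lemma~\ref{lem:cap} we can choose $\delta\in(0,1/4)$ with $v':=(1-4\delta)^2v_2^+>v_2/2$. As $v_2^+\le v_2$, only complete sets $S$ meeting $\partial K$ matter. Cover $\partial K$ by finitely many open sets in each of which $K$ is, in suitable coordinates, the epigraph of a convex Lipschitz function $g$. The derivative $g'$ is monotone and bounded. So, for $x$ outside $O(1)$ intervals of length $r$, it varies by at most $\delta$ on $[x-r,x+r]$.

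Suppose $S$ contains $p=(x,g(x))$ for such an $x$. Let $H$ be a supporting half-plane of $K$ at $p$, raised by $\delta r$. Then $H\cap B(p,r)\subseteq K$ and $T:=S+(0,\delta r)\subseteq H$. Lemma~\ref{lem:complete}(iii) gives a $(1-4\delta)r$-complete set in $H$ contained in $\Gamma_{r-\delta r}(T)\subseteq\Gamma_r(S)$. This set lies in $K\cap\Gamma_r(S)=S$, so $\vol S\ge v'r^2$.
\end{proof}

\begin{proofof}{Theorem~\ref{thm:general}(ii)}
Put $f_0:=\min_Kf$ and $c:=(v_2f_0)^{-1/2}$. A family $\mathcal F$ has $O(r^{-2})$ members, of which $O(r^{-1})$ meet $\partial K$. By Lemma~\ref{lem:planar},
$$M_n(r)\le O(r^{-2})e^{-v_2f_0nr^2}+O(r^{-1})e^{-v'f_0nr^2}+O(1)e^{-\alpha nr^2},$$
which is $o(1)$ uniformly for $(c+\eps)\tau_n\le r=O(\tau_n)$. For $r=(c-\eps)\tau_n$, pack $\Omega(r^{-2})$ Reuleaux triangles into a disc in $K$ on which $f$ is close enough to $f_0$. This gives $M_n(r)\to\infty$.
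\end{proofof}

\begin{proofof}{Theorem~\ref{thm:general}(iii)}
The body will appear to have a sharp edge at some scales but not at others. Let $m$ be a large constant, $b_0:=1$ and $b_{i+1}:=e^{-1/b_i}$. Let $K$ be the closed convex hull of the balls
$$D_i:=B(p_i,b_i),\qquad p_i:=\sqrt{b_i}\,e_1+2mb_ie_3\qquad(i\ge0).$$
It contains $0$ and lies in the wedge $\{m|x_2|\le x_3\}$. Put $V:=\vol K$. Implied constants may depend on $m$.

First choose $n=n(i)$ with $\tau_n\sim\sqrt{b_{i+1}}$, so that $1/b_i=O(\ln n)$, and let $r=\Theta(\tau_n)$. Each $p\in K$ equals $\xi q+(1-\xi)q'$, where $\xi\in[0,1]$, $q$ is in the convex hull of $D_0,\dots,D_i$, and $q'\in K$ has norm $O(r)$. So $p$ lies in a ball of radius $\xi b_i$ contained in $K$. Either this radius is at least $r$, or $\norm p=O(r\ln n)$. By Lemma~\ref{lem:complete}(i), all but $O(\ln^dn)$ members of any family $\mathcal F$ contain a ball of radius $r/8$. Hence
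$$M_n(r)\le O(r^{-d})e^{-n\pi_d(r/8)^d/V}+O(\ln^dn)e^{-\alpha nr^d},$$
and $\liminf(r_n^*/\tau_n)^d\le8^dV/\pi_d$.

Next define $r$ by $(r/\tau_n)^d=mV/(4^{d+1}d)$, and choose $n=n(i)$ with $r\sim4mb_i$. The segment $[0,p_i]\subseteq K$ has length $\Omega(\sqrt r)$ and stays within $r$ of the $x_1$-axis. Through its points we find $\Omega(r^{-1/2})$ disjoint $r$-complete sets. Each lies in the wedge and in a ball of radius $2r$ centred on the axis, so has volume at most $(4r)^d/m$. Thus $M_n(r)\ge n^{1/(2d)-1/(4d)-o(1)}$, and $\limsup(r_n^*/\tau_n)^d\ge mV/(4^{d+1}d)$. For large $m$ this exceeds $8^dV/\pi_d$.
\end{proofof}

\subsection{The proof of Theorem~\ref{thm:window}}

Write $v:=v_2$, $\Lambda:=nr_n^2\sim(\ln n)/v$ and $\delta_j:=\Lambda^{-1+j/100}$. Dilate $K$ by $1/r_n$ and let $X$ be the dilated sample. The scale is now $1$, there are on average $\Lambda$ points per unit area, and
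\begin{equation}\label{eq:norm}
\vol(K)e^{-\Lambda v}\to ve^{-t}.
\end{equation}
A subset of $K$ of bounded area $a$ is missed by $n-O(1)$ given sample points with probability $(1+o(1))e^{-\Lambda a}$.

The boundary plays no role. By Lemma~\ref{lem:planar} and~\eqref{eq:grid}, each complete set within distance $10$ of $\partial K$ contains one of $O(\sqrt n)$ unions of grid squares of area at least a constant $v''>v/2$, or one of $O(1)$ such unions of area $\Omega(1)$. A union bound shows that, a.a.s.,
\begin{equation}\label{eq:bdry}
\text{every complete set within distance $10$ of $\partial K$ has at least four points of $X$ in its interior.}
\end{equation}

All Reuleaux triangles below have width $1$. For such a $T$, let $T^\delta$ be its closed $\delta$-neighbourhood and $T^{-\delta}:=\{x:B(x,\delta)\subseteq T\}$. We use three facts, for small $\delta$.
\begin{itemize}
\item[(R1)] If $u,u'\in T^\delta$ and $\norm{u-u'}>1$, then $u$ or $u'$ is within $O(\sqrt\delta)$ of a vertex.
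\item[(R2)] If moreover $u'$ is within $1/100$ of the midpoint of the arc opposite the vertex $a$, then $\norm{u-a}=O(\delta)$.
\item[(R3)] If a Reuleaux triangle $T'$ has Hausdorff distance at least $\delta$ from $T$, then $\vol(T\cup T')\ge v+\Omega(\delta)$.
\end{itemize}
For (R1), the points $u,u'$ are within $\delta$ of the two supporting lines of $T$ normal to $u-u'$. One of these lines touches $T$ at a vertex, and $T$ lies in a unit disc tangent to it there. For (R2), note that $\norm{x-u'}\le\norm{a-u'}-\Omega(\norm{x-a})$ for all $x\in T$. For (R3), compactness reduces us to $T'$ close to $T$. To first order, $\vol(T\triangle T')$ is then the integral over $\partial T$ of the absolute normal velocity of an infinitesimal rigid motion. This integral is a norm on such motions, since a motion tangent to all three arcs fixes their centres.

\begin{lemma}\label{lem:poisson}
The number of maximal triangles is asymptotically Poisson with mean $4\pi ve^{-t}$. A.a.s., if there is one then the complex has nonzero second homology.
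\end{lemma}

\begin{proof}
By~\eqref{eq:bdry} we need only count triangles at distance more than $10$ from $\partial K$. Consider a triangle $\sigma$ with sides $1-s_1,1-s_2,1-s_3$, where $s_i\ge0$, and put $s:=\sum s_i$. Moving a vertex of the unit equilateral triangle a small distance $h$ towards its centre increases $s$ by $\sqrt3h$ and $\vol\Gamma_1(\sigma)$ by $h$, to first order. By symmetry,
$$\vol\Gamma_1(\sigma)=v+s/\sqrt3+O(s^2).$$
Since $\Gamma_1(\sigma)$ contains a body of constant width, its area exceeds $v$ unless it is a Reuleaux triangle, that is, unless $s=0$. So $\vol\Gamma_1(\sigma)\ge v+\Omega(s)$ always. By~\eqref{eq:norm}, the expected number of maximal triangles with $s>\delta_1$ is $O(\Lambda^3e^{-\Omega(\Lambda\delta_1)})=o(1)$.

Let $N$ count those with $s\le\delta_1$. Given the first vertex, the other two have volume element $(1+o(1))\,2\pi\cdot2\cdot\frac2{\sqrt3}\,ds_1ds_2ds_3$, after integrating over rotations and reflections. Hence
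$$\mathbb EN\sim\frac{\Lambda^3}6\vol(K)e^{-\Lambda v}\cdot\frac{8\pi}{\sqrt3}\Big(\frac{\sqrt3}\Lambda\Big)^3\to4\pi ve^{-t}.$$

For the $k$th factorial moment, split each $k$-tuple of triangles into clusters by linking triangles within distance $10$. Tuples whose clusters are all singletons contribute $(1+o(1))(\mathbb EN)^k$. For the rest, the expectation is bounded by a product over clusters, up to a factor $1+o(1)$. So it suffices to show that a cluster of $j\ge2$ triangles contributes a factor $o(1)$. Each $\Gamma_1(\sigma)$ is within $O(\delta_1)$ of a Reuleaux triangle. If two of these Reuleaux triangles are at Hausdorff distance at least $\delta_2$, then by (R3) the factor is $O(\Lambda^{3j}e^{-\Omega(\Lambda\delta_2)})$. Otherwise all vertices are within $O(\delta_2)$ of those of the first triangle. There is at least one extra vertex, and each gives a factor $O(\Lambda\delta_2^2)=o(1)$. The Poisson limit follows.

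Finally, condition on a triangle counted by $N$. With probability $1-e^{-\Omega(\Lambda)}$ there are sample points just outside $\Gamma_1(\sigma)$, within $1/100$ of the midpoints of each of its three arcs. Together with $\sigma$, three such points span an octahedron, a $2$-cycle containing the maximal simplex $\sigma$.
\end{proof}

\begin{lemma}\label{lem:net}
There is a constant $L$ such that for each $0<s\le1$ there is a family $\mathcal Q_s$ of pairs $(Q,T)$, with $T$ a Reuleaux triangle and $T^{-Ls}\subseteq Q\subseteq T^{Ls}$, having the following properties. For each unit disc, at most $Ls^{-3}$ pairs have $T$ meeting it. For each body $W$ of constant width $1$ and area at most $v+s$, some pair has $T$ within Hausdorff distance $Ls$ of $W$, $Q$ contained in the interior of $W$, and $\vol(W\setminus Q)\le s/4$.
\end{lemma}

\begin{proof}
For $s$ bounded below this follows from~\eqref{eq:grid}, so let $s$ be small. By Theorem~\ref{thm:stab}, $W$ is within $L_1s$ of a triangle $T$ from a fixed family with $O(s^{-3})$ members per unit area, where $L_1$ is absolute. Thus $T^{-L_1s}\subseteq W\subseteq T^{L_1s}$. We show that $O(1)$ sets $Q$ suffice for each $T$.

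Fix a small $\gamma>0$. In polar coordinates around a vertex of $T$, the opposite arc is $\rho=1$, $|\phi|\le\pi/6$. For $|\phi|\le\pi/6-\gamma$, the part of $\partial W$ near this arc is a curve $1/\rho=1+g(\phi)$ with $|g|=O(s)$. Since $W$ is an intersection of unit discs, $1+g$ is a supremum of functions $u=1/\rho$ describing the far sides of unit circles. These satisfy $u''+u=(1+(u'/u)^2)^{3/2}\ge1$. So $g''\ge-g\ge-O(s)$ in the sense of distributions. The functions $g/s$ are therefore uniformly bounded and uniformly semiconvex, and hence uniformly Lipschitz on $|\phi|\le\pi/6-2\gamma$.

By the Arzel\`a--Ascoli theorem there is a finite set of functions, depending only on $\gamma$, one of which satisfies $g/s<G\le g/s+\gamma$ on this interval. Let $Q$ be the union of $T^{-2L_1s}$ and the three regions $\{1/2\le\rho\le1/(1+sG(\phi)),\ |\phi|\le\pi/6-2\gamma\}$, one for each vertex. Then $Q$ lies in the interior of $W$. Also $\vol(W\setminus Q)=O(\gamma s)$, which is at most $s/4$ for small $\gamma$.
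\end{proof}

\begin{proofof}{Theorem~\ref{thm:window}}
By Lemma~\ref{lem:poisson} it remains to show that, a.a.s., the complex is contractible if it has no maximal triangle. A \emph{hole} is a body of constant width $1$ in $K$ with no sample point in its interior.

Apply Lemma~\ref{lem:net} with $s=2^j/\Lambda\le1$, $j\ge0$. To a body $W$ assign the least $j$ with $\vol W\le v+s$. Its set $Q$ then has area at least $v+(2^j/4-1)/\Lambda$. Keep only pairs satisfying this bound whose $T$ is at distance more than $5$ from $\partial K$. By~\eqref{eq:norm}, the expected number of pairs at level $j$ with $Q\cap X=\emptyset$ is $O(\Lambda^3e^{-2^j/4})$. The sum over all levels is $O(\Lambda^3)$, and the sum over levels with $Ls>\delta_1$ is $o(1)$.

Call $T$ \emph{marked} if it belongs to a pair with $Ls\le\delta_1$ and $Q\cap X=\emptyset$. Then $T^{-\delta_1}\cap X=\emptyset$. By~\eqref{eq:bdry} and the estimates above, a.a.s.\ every hole is within Hausdorff distance $\delta_1$ of a marked triangle. The following also hold a.a.s.
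\begin{itemize}
\item[(a)] Marked triangles whose centres are within $10$ of each other have Hausdorff distance at most $\delta_2/2$. By (R3), the expected number of exceptions is $O(\Lambda^6e^{-\Omega(\Lambda\delta_2)})$.
\item[(b)] For each marked $T$, with vertices $a_1,a_2,a_3$, and each $i$, there is a sample point $z_i\in T^{\delta_2}$ within $1/100$ of the midpoint of the arc opposite $a_i$. Conditioning on $Q\cap X=\emptyset$, the expected number of exceptions is $O(\Lambda^3e^{-\Omega(\Lambda\delta_2)})$.
\item[(c)] No marked $T$ has a sample point within $\delta_3$ of each vertex and also a fourth sample point in $T^{\delta_4}$ within $\sqrt{\delta_5}$ of a vertex. The expected number of exceptions is $O\big(\Lambda^3(\Lambda\delta_3^2)^3\Lambda\delta_4\sqrt{\delta_5}\big)=o(1)$.
\end{itemize}

Select a maximal family of marked triangles whose centres are more than $10$ apart, and add these centres to $X$. By~\eqref{eq:bdry} and (a), the enlarged set meets every complete set in $K$. So its complex is contractible, by Corollary~\ref{cor:hit}. We show that the link of each added centre $y$, of a triangle $T$ say, is contractible. This finishes the proof, since the added points are pairwise nonadjacent and can be deleted one at a time.

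Let $\mathcal W$ be the space of bodies of constant width $1$ with $y$ in their interior. Via support functions it is a convex set in a normed space, and the norm gives the Hausdorff distance. For $x\in X$, the set $U_x$ of bodies in $\mathcal W$ with $x$ in their interior is open and convex. A finite set lies in the interior of a body of constant width $1$ if and only if its diameter is less than $1$. So, almost surely, the nerve of $(U_x)$ is the link of $y$.

The union of the $U_x$ is $\mathcal W\setminus\mathcal E$, where $\mathcal E$ is the set of holes. Let $\mathcal N\subseteq\mathcal W$ be the closed ball of radius $\delta_2$ around $T$. By (a), all members of $\mathcal E$ are at distance less than $\delta_2$ from $T$. Radial retraction therefore deforms $\mathcal W\setminus\mathcal E$ onto $\mathcal N\setminus\mathcal E$. By Theorem~\ref{thm:nerve}, the inclusion of the nerve of $(U_x\cap\mathcal N)$ into the link is a homotopy equivalence. It factors through both $\Rcal(X\cap T^{\delta_2},1)$ and $\Delta:=\Rcal(X\cap T^{\delta_4},1)$. So it is enough to show that one of these two complexes is contractible.

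If the first is a cone with apex some $z_i$, we are done. Otherwise, by (R2), each $z_i$ has a non-neighbour $x_i\in X$ within $O(\delta_2)$ of $a_i$. By (c) and (R1), the vertices of $\Delta$ other than $x_1,x_2,x_3$ are pairwise adjacent. Thus $z_i$ is adjacent to every other vertex of $\Delta$ except $x_i$.

Suppose two of the $x_i$, say $x_1$ and $x_2$, are nonadjacent. Then the link of $x_2$ in $\Delta$ is a cone with apex $z_1$, and deleting $x_2$ leaves a cone with apex $z_2$. Otherwise $\{x_1,x_2,x_3\}$ is a triangle. It is not maximal, so its vertices have a common neighbour. This neighbour lies in $T^{O(\delta_2)}\subseteq T^{\delta_4}$, and $\Delta$ is a cone with it as apex. In both cases $\Delta$ is contractible.
\end{proofof}

\section{Discussion}

\subsection{A comparison with \v Cech complexes}

On the flat torus of unit volume with the uniform measure, the \v Cech complex of balls of diameter $r$ acquires the right homology when $nr^d\sim(2^d/\pi_d)\ln n$, see~\cite{BW}. This is when the last empty ball of diameter $r$ disappears. By Theorem~\ref{thm:manifold}, the Vietoris--Rips complex has to wait for the last empty body of constant width $r$. The ball is the largest such body, so this happens strictly later, even though the Vietoris--Rips complex contains the \v Cech complex.

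\subsection{Suggestions for further work}

We do not know whether the boundary term in~\eqref{eq:c} can dominate for the uniform measure when $d\ge4$, that is, whether $v_d^+<(1-1/d)v_d$ can occur. An analogue of Theorem~\ref{thm:window} for $d\ge3$ would seem to require knowing the bodies of volume $v_d$, together with a stability theorem for them. Finally, the dimension of the cycles in Lemma~\ref{lem:cross} may grow as $\eps\to0$, so our results do not give the vanishing threshold of each individual homology group, which was asked for in~\cite{Bob}.

\end{document}
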